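\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\E}{\mathbb{E}}

\title{\textsc{A Short Proof of the Anti-Folk Theorem\\
for Repeated Games with Imperfect Monitoring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the anti-folk theorem of Pai, Roth and Ullman: if the signals in a
repeated game with discount factor $\delta$ are
$(\epsilon,\gamma)$-differentially private, then equilibrium play in each
period is a $\frac{\delta}{1-\delta}(\epsilon+\gamma)$-approximate equilibrium
of the stage game. We give one short proof that covers public and private
monitoring, and both perfect and non-perfect equilibria. It compares two
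strategies that differ in today's action and share a plan for the future. It
uses no recursive value functions and no properties of the players' beliefs.

The proof also gives more: the bound holds for every action played with
positive probability, and $\epsilon+\gamma$ can be replaced by a total
variation distance, for which the bound is attained. One of the four original
statements, concerning private strategies under public monitoring, is false as
written. We give a counterexample and prove a corrected version.
\end{abstract}

\section{Introduction}

A player in a repeated game will pass up a gain today if taking it would cost
him enough tomorrow. The folk theorems show how much behavior can be sustained
in this way when players are patient, even if they see only noisy signals of
one another's actions \citep{FLM94}. In a large population, however, one
player's action may hardly move the signals at all. Tomorrow then looks much
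the same whatever he does, and we should expect him to act almost myopically.

\citet{PRU14}, henceforth PRU, made this quantitative.\footnote{We refer
throughout to the arXiv text, and have not compared it with the later journal
version. Statements (A)--(D) are the four theorems of its Section 3, in order.}
Suppose that stage payoffs lie in $[0,1]$ and that signals are
$(\epsilon,\gamma)$-differentially private, and let
$\eta_0=\frac{\delta}{1-\delta}(\epsilon+\gamma)$. Their anti-folk theorem has
four forms, each with its own proof.
\begin{itemize}
\item[(A)] Under public monitoring, a perfect public equilibrium prescribes an
$\eta_0$-approximate Nash equilibrium of the stage game after every public
history.
\item[(B)] Under public monitoring, in a sequential equilibrium in arbitrary
strategies, the players' marginal action distributions given any public history
form an $\eta_0$-approximate Nash equilibrium.
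\item[(C)] Under public monitoring, a Nash equilibrium in public strategies
prescribes an $\eta_0$-approximate Nash equilibrium after every public history
of positive probability.
\item[(D)] Under private monitoring, play in each period of a sequential
equilibrium is an $\eta_0$-approximate correlated equilibrium.
\end{itemize}

In this paper, we obtain (A), (C) and (D) at full strength from a single
statement about one player (Theorem~\ref{thm:main}). From any point in the
game, a player chooses two things: an action for today, and a \emph{plan} that
says how he will play from tomorrow as a function of today's signal. Any action
can be paired with any plan. Once the plan is fixed, today's action affects the
future only through the distribution of today's signals, and privacy says that
this effect is small.

This removes most of the original apparatus. PRU track continuation values by
recursions over the joint private histories of all players, weighted by
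posteriors. We use one function, and need to know only that it lies in $[0,1]$.
They handle a player's memory of his own deviation by having him draw a
fictitious action and edit all his later histories. We fix an optimal
action--plan pair first, and then simply keep the plan. They apportion the
privacy slack $\gamma$ signal by signal, where we integrate once. Finally, the
solution concept plays no part in our argument, so the argument is made only
once.

Statement (B) cannot be proved, because it is false (Section~\ref{sec:parity}).
Its original proof asserts that the players' private histories are independent
given the public history, and this can fail. We prove (B) whenever that
independence holds. Without it, we prove (B) with correlated equilibrium in
place of Nash equilibrium.

\subsection{Related Work}

The closest work is PRU itself; see also the lecture notes of \citet{Roth14}.
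The theorem is theirs. So is the idea of deviating once and then carrying on as
if one had not, which is what keeping the plan amounts to. For perfect public
equilibria alone, our argument specializes to the familiar one-period incentive
constraint combined with a total variation bound, and we claim no new idea
there. Our contribution is a formulation in which the general theorem costs no
more than that special case.

Limit results of this kind go back to \citet{Green80} and \citet{Sabourian90},
who already measured a player's influence in total variation, and to
\citet{FLP98} and \citet{AS01}. Among later quantitative results, \citet{AK19}
show that Nash equilibrium payoffs under private monitoring are approximate
coarse correlated equilibrium payoffs of the stage game. \citet{SW23} bound
incentives in terms of discounting, a $\chi^2$ measure of monitoring precision,
and payoff variance. These later bounds concern payoffs or discounted average
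play, whereas the theorem proved here restricts play history by history.

Differential privacy is due to \citet{DMNS06}. \citet{MT07} observed that it
limits what an agent can gain by changing his input to a mechanism; here the
rest of the game plays the role of the mechanism. Viewing continuation play as
the start of a new repeated game, with opponents' strategies drawn at random,
is standard under private monitoring \citep{Kandori02}. Our counterexample
rests on the known fact that signals and privately remembered actions can
generate correlation \citep{Lehrer91,MMS02}. No result from any of these papers
is used in our proofs.

\section{Preliminaries}

\paragraph{Stage Game}
Each of $n$ players has a finite action set $A_i$ and a payoff function
$u_i:\prod_j A_j\to[0,1]$, extended to random actions by expectation. The game
is played in periods $t=0,1,\ldots$, with discount factor $\delta\in[0,1)$.
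Player $i$ maximizes the expectation of
$(1-\delta)\sum_t\delta^t u_i(\ba^t)$, a quantity in $[0,1]$.

\begin{definition}\label{def:approx}
A pure or mixed action $\alpha_i$ is an \emph{$\eta$-best reply} to a
distribution $\beta$ over the other players' actions if
$u_i(b,\beta)-u_i(\alpha_i,\beta)\le\eta$ for all $b\in A_i$. A mixed action
profile is an \emph{$\eta$-approximate Nash equilibrium} if each component is
an $\eta$-best reply to the others.

Suppose instead that the players privately receive jointly distributed messages
and choose mixed actions as functions of them. This is an
\emph{$\eta$-approximate correlated equilibrium} if, after each message of
positive probability, the recipient's mixed action is an $\eta$-best reply to
the conditional distribution of the others' actions.
\end{definition}

A mixture of $\eta$-best replies to $\beta$ is again one, so it always suffices
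to check the pure actions that are played.

\paragraph{Monitoring}
After the action profile $\ba$ is played, a vector $s\in S^n$ is drawn from a
distribution $P_{\ba}$, and player $i$ sees only $s_i$. Monitoring is
\emph{public} if the components of $s$ always coincide. The set $S$ is
countable or a Borel subset of a Euclidean space, and all events and strategies
are measurable.\footnote{PRU also require $u_i$ to be the expectation of an
ex-post payoff $U_i(a_i,s_i)$. Our proofs do not need this, and our examples
satisfy it.}

\begin{definition}
The signals are \emph{$(\epsilon,\gamma)$-differentially private} if
\[
e^{-\epsilon}P_{\ba'}(E)-\gamma\;\le\;P_{\ba}(E)\;\le\;
e^{\epsilon}P_{\ba'}(E)+\gamma
\]
for all events $E\subseteq S^n$ and all profiles $\ba,\ba'$ that differ in one
player's action. The \emph{influence} $\tau$ is the supremum of
$P_{\ba'}(E)-P_{\ba}(E)$ over the same $E$, $\ba$ and $\ba'$.
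\end{definition}

The left-hand inequality gives
$P_{\ba'}(E)-P_{\ba}(E)\le(1-e^{-\epsilon})+\gamma$. Hence
\begin{equation}\label{eq:tau}
\tau\le\epsilon+\gamma .
\end{equation}
This is our only use of differential privacy.

\paragraph{Histories and Strategies}
A history $h_i$ of player $i$ lists his own past actions and signals. A
strategy $\sigma_i$ maps his histories to mixed actions, and $V_i(\sigma)\in
[0,1]$ is his payoff from the strategy profile $\sigma$. We write
$\sigma_i|h_i$ for the continuation strategy $h_i'\mapsto\sigma_i(h_i,h_i')$.
Under public monitoring, the list of signals is the \emph{public history}, and
a strategy is \emph{public} if it depends on nothing else.

A \emph{belief} at $h_i$ is any distribution $\mu$ over the other players'
histories $h_{-i}$ of the same length. Given $\sigma$, it induces a
\emph{forecast}: the distribution of $a_{-i}$ when $h_{-i}\sim\mu$ and each
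$j\ne i$ then draws $a_j$ from $\sigma_j(h_j)$.

\paragraph{Solution Concepts}
All the solution concepts we need are built from one notion.

\begin{definition}
Given $\sigma$, player $i$ is \emph{optimizing at $h_i$ under $\mu$} if
$\sigma_i|h_i$ maximizes
$\E_{h_{-i}\sim\mu}\,V_i(\sigma_i',\,\sigma_{-i}|h_{-i})$ over all strategies
$\sigma_i'$.
\end{definition}

In a \emph{Nash equilibrium}, every player is optimizing at the empty history.
In a \emph{perfect public equilibrium}, strategies are public and continuation
play after every public history is a Nash equilibrium. Thus each player is
optimizing at each of his histories, under any belief consistent with the
public history. In a \emph{sequential equilibrium}, each player is optimizing
at each of his histories under his Bayesian posterior. For this last concept
PRU assume that each player's signal takes every value with positive
probability under every $\ba$. This makes $S$ countable and the posteriors well
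defined.

\begin{remark}\label{rem:onpath}
As is well known, in a Nash equilibrium with $\delta>0$, each player is
optimizing under his posterior at each history $h_i$ of positive probability.
Indeed, if $h_i$ has length $t$ and some continuation did better there by
$c>0$, adopting it at $h_i$ would raise $V_i$ by $\delta^t\Pr[h_i]\,c>0$.
\end{remark}

\section{Small Influence Forces Nearly Myopic Play}

Throughout this section,
\[
\eta=\frac{\delta}{1-\delta}\,\tau .
\]
By \eqref{eq:tau}, $\eta\le\eta_0$ for $(\epsilon,\gamma)$-differentially
private signals. Each result below therefore also holds with PRU's constant.

\subsection{A Single Player}

Suppose a player changes today's action but keeps his plan. If today's signals
come out as they would have anyway, the future is unchanged. The change shifts
at most $\tau$ of probability among the signals, and the whole future is worth
at most $\delta$. So he risks at most $\delta\tau$, and if he was optimizing,
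his gain today can be no larger.

\begin{theorem}\label{thm:main}
Suppose player $i$ is optimizing at $h_i$ under some belief $\mu$, with
forecast $\beta$. Then every action in the support of $\sigma_i(h_i)$ is an
$\eta$-best reply to $\beta$.
\end{theorem}

\begin{proof}
A \emph{plan} $\rho$ assigns to each signal $s_i$ a strategy $\rho(s_i)$. Let
$(b,\rho)$ be the strategy that plays $b$ today and follows $\rho(s_i)$ from
tomorrow on. The strategy $\sigma_i|h_i$ is a finite lottery over such pairs:
it draws $a$ from $\sigma_i(h_i)$ and uses the plan
$s_i\mapsto\sigma_i|(h_i,a,s_i)$. The lottery is optimal, hence so is every
pair $(a,\rho)$ that it draws with positive probability. Fix such a pair.

Given the others' histories $h_{-i}$ and current actions $a_{-i}$, player $i$'s
payoff from tomorrow on, under the plan $\rho$, is a function of today's
signals:
\[
w(s)=V_i\bigl(\rho(s_i),\ \sigma_{-i}|(h_{-i},a_{-i},s_{-i})\bigr)\in[0,1].
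\]
This function does not involve his own action today. So for every $b\in A_i$,
the pair $(b,\rho)$ pays
$(1-\delta)u_i(b,\beta)+\delta\,\E\int w\,dP_{(b,a_{-i})}$, where $\E$ averages
over $h_{-i}$ and $a_{-i}$. This is no more than $(a,\rho)$ pays. Since
$\int w\,dP=\int_0^1P(w>x)\,dx$, we get
\[
(1-\delta)\bigl(u_i(b,\beta)-u_i(a,\beta)\bigr)
\le\delta\,\E\int_0^1
\Bigl(P_{(a,a_{-i})}(w>x)-P_{(b,a_{-i})}(w>x)\Bigr)dx
\le\delta\tau .\qedhere
\]
\end{proof}

To apply the theorem to an equilibrium, we need only name the forecast.

\subsection{Public Monitoring}

\subsubsection{Public Strategies}

With public strategies, a player knows which mixed actions his opponents are
using. This gives (A) and (C).\footnote{The condition $\delta>0$ is implicit in
(C), whose original proof divides by a power of $\delta$. When $\delta=0$, Nash
equilibrium places no restriction on play after the first period.}

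\begin{theorem}\label{thm:public}
Let monitoring be public, let $\sigma$ be a profile of public strategies, and
let $h$ be a public history. Suppose that either
\begin{itemize}
\item[(i)] $\sigma$ is a perfect public equilibrium, or
\item[(ii)] $\sigma$ is a Nash equilibrium, $\delta>0$, and $h$ has positive
probability.
\end{itemize}
Then $\sigma(h)$ is an $\eta$-approximate Nash equilibrium of the stage game.
\end{theorem}

\begin{proof}
Each player $i$ is optimizing at some $h_i$ with public part $h$, under a
belief consistent with $h$. This holds by definition in case (i), and by
Remark~\ref{rem:onpath} in case (ii). His forecast is $\sigma_{-i}(h)$, so
Theorem~\ref{thm:main} gives the claim.
\end{proof}

\subsubsection{Private Strategies}

When strategies may depend on a player's own past actions, let
$\hat\sigma_i(h)$ be the distribution of player $i$'s current action
conditional on the public history $h$. The next theorem is (B) with its missing
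hypothesis supplied. Under the full support assumption, every public history
has positive probability.

\begin{theorem}\label{thm:indep}
Let monitoring be public, and let $\sigma$ be a sequential equilibrium, or a
Nash equilibrium with $\delta>0$. Suppose that $h$ has positive probability and
that the players' private histories are independent conditional on $h$. Then
$\hat\sigma(h)$ is an $\eta$-approximate Nash equilibrium of the stage game.
\end{theorem}

\begin{proof}
Each action in the support of $\hat\sigma_i(h)$ is played at some $h_i$ of
positive probability with public part $h$. There player $i$ is optimizing under
his posterior, and by independence his forecast is
$\prod_{j\ne i}\hat\sigma_j(h)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Private Monitoring}

In general, a player's forecast depends on his private history, which acts as
the message of a correlating device. This gives (D), and extends it to Nash
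equilibria without any full support assumption.

\begin{theorem}\label{thm:private}
Let $S$ be countable, and let $\sigma$ be a sequential equilibrium, or a Nash
equilibrium with $\delta>0$. Fix a period $t$, and take as messages the private
histories $(h_1,\ldots,h_n)$ that $\sigma$ generates before period $t$. Then
playing $\sigma_i(h_i)$ on message $h_i$ is an $\eta$-approximate correlated
equilibrium of the stage game.
\end{theorem}

\begin{proof}
At each $h_i$ of positive probability, player $i$ is optimizing under his
posterior. His forecast is the distribution of the others' actions conditional
on the message $h_i$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:B}
Under public monitoring, Theorem~\ref{thm:private} also holds conditional on
any public history $h$ of positive probability. Each player's message includes
$h$, so this conditioning changes no forecast. Thus (B) is true, with no
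independence hypothesis, for correlated equilibrium.
\end{remark}

\section{Examples Marking the Limits of the Theorem}

The two examples below show that Theorem~\ref{thm:indep} needs its independence
hypothesis and that the constant $\eta$ cannot be lowered.

\subsection{A Noisy Parity Game}\label{sec:parity}

Fix any $\delta\in[0,1)$ and $\epsilon>0$. Players 1 and 2 choose
$a_1,a_2\in\{-1,+1\}$ and always receive $0$. Player 3 either \emph{passes},
receiving $3/4$, or \emph{bets}, receiving $1$ if $a_1=a_2$ and $0$ otherwise.
The public signal $s$ equals $a_1a_2$ with probability
$e^\epsilon/(1+e^\epsilon)$, and $-a_1a_2$ otherwise. It has full support and
is $(\epsilon,\gamma)$-differentially private for every $\gamma\ge0$. The
payoff from betting is the expectation of the ex-post payoff
$\frac12\bigl(1+s/\tanh(\epsilon/2)\bigr)$. So the game satisfies all of PRU's
assumptions.

Let players 1 and 2 each toss a fair coin in period $0$ and repeat that action
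forever. Let player 3 bet exactly when his posterior probability of $a_1=a_2$
is at least $3/4$. This is a sequential equilibrium: players 1 and 2 are
indifferent, and player 3 optimizes myopically while affecting neither the
signals nor the others' play.

Let $h$ consist of $t\ge(\ln3)/\epsilon$ signals, all equal to $+1$. Player 3's
posterior is $1/(1+e^{-\epsilon t})\ge3/4$, so he bets. Reversing both coins
leaves the distribution of the signals unchanged, so $\hat\sigma_1(h)$ and
$\hat\sigma_2(h)$ are both uniform. Against independent uniform actions,
betting earns $1/2$ and passing earns $3/4$. Hence $\hat\sigma(h)$ is not an
approximate Nash equilibrium with any error below $1/4$. This contradicts (B)
as soon as $\epsilon+\gamma$ is small enough that $\eta_0<1/4$.

\subsection{A Game That Attains the Bound}

Fix $\tau\in(0,1)$ and $\delta$ with
$\eta=\frac{\delta}{1-\delta}\tau\le1$; for larger $\eta$ the bound is vacuous.
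Two players choose actions in $\{0,1\}$, with $u_1=a_2(1-\eta a_1)$ and
$u_2=0$. The public signal reports both actions, each correctly with
probability $(1+\tau)/2$, independently. Its influence is exactly $\tau$.
Replacing $a_2$ in $u_1$ by its unbiased estimate from the signal gives an
ex-post payoff.

In period $0$ both players choose $1$. Afterwards player 1 always chooses $0$,
and player 2 always chooses whatever action player 1 was reported to have taken
in period $0$. Player 2 is indifferent throughout. From period $1$ on, player 1
is playing a myopic best reply and cannot affect player 2. In period $0$,
switching to $0$ would gain him $(1-\delta)\eta$ and cost him $\delta\tau$, and
these are equal. So this is a perfect public equilibrium, and player 1's first
action falls short of a best reply by exactly $\eta$.

\section{Conclusions and Open Questions}

The anti-folk theorem is at bottom a fact about one decision maker: if his
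action barely moves the signals, then he optimizes almost myopically, whatever
he believes. The monitoring structure and the solution concept determine only
where he is optimizing and what he forecasts there. That in turn determines
whether the resulting play is an approximate Nash equilibrium or an approximate
correlated equilibrium.

One question left open is which public monitoring structures satisfy (B) for
every stage game. By Theorem~\ref{thm:indep}, it is enough that
$P_{\ba}(s)$ factor as $\prod_j q_j(s,a_j)$, since the distribution of private
histories given the public history then factors as well. The parity game shows
that some restriction is needed, and we do not know the weakest one.

\end{document}
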